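\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\overline M}}
\newcommand{\proofend}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{On the parameter count for singular rational plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rational plane curves of degree $d$ depend on $3d-9$ parameters up to projective equivalence. Orevkov's conjecture, in its form for arbitrary rational curves, says that the singular branches of such a curve cannot impose more conditions than that. We disprove it in degree $8$ and in every degree $d\ge10$, and we show that the number of conditions can be $4d-O(\sqrt d)$. For square $d$, this happens on curves with just two cusps and ordinary nodes. We also show that the affine count of Borodzik and \.Zo\l\k{a}dek, which includes points with several branches, fails by an unbounded factor, both for polynomial and for Laurent polynomial curves. All the curves are explicit. They have self-intersections, so the case of cuspidal curves is not decided here.
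\end{abstract}

\section*{Introduction}

A singular branch of a given topological type imposes a definite number of conditions on a parametrized plane curve. This number is the rough $M$-number $\M$ of Orevkov \cite{Or}. For rational cuspidal curves of degree $d$ with complement of log general type, the logarithmic Bogomolov--Miyaoka--Yau inequality gives $\sum\M\le3d-4$ \cite{Or}. Orevkov conjectured the bound
\begin{equation}\label{eO}
\sum\M\le3d-9\ ,
\end{equation}
whose right-hand side is the number of projective moduli of rational curves of degree $d$. For cuspidal curves, (\ref{eO}) is closely tied to the rigidity conjecture of Flenner and Zaidenberg \cite{FZ}; see \cite{FLMN}. The count behind (\ref{eO}) does not use injectivity of the parametrization. In the general form of the conjecture, which is our subject, the curve is any rational curve with a finite group of projective automorphisms, and the sum runs over all its singular branches.

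Borodzik and \.Zo\l\k{a}dek \cite{BZ1,BZ2} proposed a similar regularity conjecture for affine curves parametrized by polynomials or Laurent polynomials. It also takes into account points with several branches. They used it to classify curves with first Betti number one, and they proved weaker estimates in \cite{BZ3}. In large genus, curves with more conditions than parameters are well known: Hirano's cuspidal curves \cite{Hi} are an example, and \cite{GLS} gives a general account.

In this paper we show that both counts fail for rational curves, and that no additive constant repairs them. The results are Theorems \ref{t1} and \ref{t2} in Section \ref{sec1}. We work with parametrizations having very few monomials, for which conditions imposed at different points coincide. Their singularities are determined in Section \ref{sec2}, and the theorems are derived in Section \ref{sec3}. Section \ref{sec4} lists some curves of small degree. The use of a finite symmetry group to multiply singular points is classical (cf.\ \cite{Hi}), and the quotient map in Section \ref{sec2.4} is the one underlying Chmutov's nodal surfaces \cite{Ch}.

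\section{Codimensions}\label{sec1}

We work over $\C$. Let $B$ be a singular plane branch of multiplicity $\beta_0$, written as
$$x=t^{\beta_0},\qquad y=\sum_{j\ge1}a_jt^j\ .$$
Let $(\beta_0;\beta_1,\dots,\beta_g)$ be its Puiseux characteristic \cite{Wa}. Call an integer $j\ge1$ \emph{forbidden} if, for some $1\le i\le g$, one has $j<\beta_i$ and $\gcd(\beta_0,\dots,\beta_{i-1})\nmid j$. These are the indices for which the characteristic forces $a_j=0$. The \emph{rough $M$-number} of $B$ is
$$\M(B)=\beta_0-2+\#\{\text{forbidden integers}\}\ .$$
It counts $\beta_0-1$ conditions on $x$ and one condition on $y$ for each forbidden integer, less one for the free position of the singular parameter value. This agrees with the definition through an embedded resolution; see \cite{Or,BZ3}. For characteristic $(p;q)$ we get
\begin{equation}\label{eM}
\M(B)=p+q-\lceil q/p\rceil-2\ .
\end{equation}
In particular, $\M(A_{2k})=k$. For a plane curve $C$, let $\M(C)$ be the sum of $\M(B)$ over all singular branches $B$ of $C$. By a \emph{cusp} we mean a singular point with only one branch.

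\begin{theorem}\label{t1}
(1) Let $d=l^2$, $l\ge3$. There is a rational plane curve $C$ of degree $d$ whose singular points are two cusps, each with one Puiseux pair, and ordinary nodes, and for which
$$\M(C)=4d-5\sqrt d-4\ .$$

(2) For every $d>64$ there is a rational plane curve $C$ of degree $d$ with
$$\M(C)\ge4d-10\sqrt d\ .$$

(3) For $d=8$ and for every $d\ge10$ there is a rational plane curve $C$ of degree $d$ with $\M(C)>3d-9$.

All these curves have finite groups of projective automorphisms.
\end{theorem}

In the count of Borodzik and \.Zo\l\k{a}dek, every singular point of an affine curve has a non-negative \emph{external codimension}. For an ordinary $m$-fold point it equals $m-2$, since there are $2m-2$ equations on $m$ free parameter values. Their conjecture bounds the sum of the codimensions by the dimension of the space of parametrizations with the given pole orders, taken modulo natural equivalences. In particular, it implies
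\begin{equation}\label{eBZ}
T(C):=\sum_z(m_z-2)\le N(C)\ .
\end{equation}
Here $z$ runs over the ordinary multiple points of $C$ in $\C^2$, $m_z$ is the multiplicity at $z$, and $N(C)$ is the number of coefficients of a general pair $(x(t),y(t))$ with the given pole orders.

\begin{theorem}\label{t2}
(1) For every $d=4k+2$, $k\ge1$, there is a curve $C$ of degree $d$, birationally parametrized by Laurent polynomials, with
$$N(C)=\frac{3d}{2}+3,\qquad T(C)\ge\frac{d^2-4}{16}\ .$$

(2) For infinitely many $d$ there is a curve $C$ of degree $d$, birationally parametrized by polynomials, with
$$N(C)\le2d+2,\qquad T(C)\ge\frac{d\log d}{16\log\log d}\ .$$
\end{theorem}

\begin{remark}\label{r1}
(1) For large $d$, the curves in Theorem \ref{t1}(1,2) satisfy $\M(C)>3d-1$. Thus the number of conditions exceeds the dimension of the whole variety of rational curves of degree $d$. The excess is $d-O(\sqrt d)$. In particular, the bound $3d-4$ does not extend to curves with nodes.

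(2) Our counterexamples are not cuspidal, and the affine ones have many multiple points. They leave untouched inequality (\ref{eO}) for cuspidal curves, as well as the classifications in \cite{BZ1,BZ2}.
\end{remark}

We prove no upper bound for $\M(C)$, and we do not know the answer to the following question.

\begin{question}
Does $\M(C)\le4d$ hold for every rational plane curve $C$ of degree $d$?
\end{question}

\section{Singularities of sparse parametrizations}\label{sec2}

\subsection{Auxiliary statements}

{\bf(1) Branches with one Puiseux pair.} A holomorphic germ $(\C,0)\to(\C^2,0)$ is called \emph{primitive} if it is the normalization of its image.

\begin{lemma}\label{l1}
Suppose that, in some local coordinates, the components of a germ $(\C,0)\to(\C^2,0)$ have coprime orders $p,q$, where $2\le p<q$. Then the germ is primitive, and its image has characteristic $(p;q)$.
\end{lemma}

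{\bf Proof.} Change the parameter so that the first component is $t^p$. The second component starts with a non-zero multiple of $t^q$, and $\gcd(p,q)=1$. \proofend

\noindent{\bf(2) Birationality.}

\begin{lemma}\label{l2}
Let $f:\PP^1\to\PP^2$ be non-constant, and let $z\in f(\PP^1)$. Suppose that the germs of $f$ at the points of $f^{-1}(z)$ are primitive and have pairwise distinct images. Then $f$ is birational onto its image.
\end{lemma}

{\bf Proof.} Write $f=\nu\circ\rho$, where $\nu$ is the normalization of the image. By assumption, a point of $\nu^{-1}(z)$ has exactly one preimage under $\rho$, and $\rho$ is unramified there. Hence $\deg\rho=1$. \proofend

\noindent{\bf(3) Transversality.}

\begin{lemma}\label{l3}
Let $f(t)=(t^n,y(t))$, where $y$ is a polynomial. Let $\zeta^n=1$, and let $t_0\ne0$ be a simple root of $y(t)-y(\zeta t)$. Then the germs of $f$ at $t_0$ and $\zeta t_0$ are immersions with the same center and distinct tangents.
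\end{lemma}

{\bf Proof.} The function $x=t^n$ is a local coordinate at both points. The two branches are therefore graphs of functions of $x$, and the difference of these functions has a simple zero at $t_0^n$. \proofend

\subsection{Curves with two cusps}

\begin{proposition}\label{p1}
Let $l\ge3$. The map
\begin{equation}\label{e1}
x=t^{\,l^2-l},\qquad y=t^{\,l-1}+t^{\,l^2}
\end{equation}
parametrizes birationally a projective curve of degree $l^2$. Its singular points are
\begin{itemize}
\item a cusp of characteristic $(l-1;\,2l^2-2l+1)$ at $t=0$,
\item a cusp of characteristic $(l;\,2l^2-l+1)$ at $t=\infty$,
\item $(l-1)(l-2)(l^2-l+1)/2$ ordinary nodes.
\end{itemize}
\end{proposition}

{\bf Proof.} Put $n=l^2-l+1$, so that $y=t^{l-1}(1+t^n)$. At $t=0$, the function $y$ has order $l-1$, and
$$y^l-x=t^{\,l^2-l}\big((1+t^n)^l-1\big)$$
has order $2l^2-2l+1$. The pair $(y,\,y^l-x)$ is a local coordinate system, and the two orders are coprime. So Lemma \ref{l1} applies. No other parameter value is mapped to the origin. By Lemma \ref{l2}, the map is birational onto its image, which therefore has degree $l^2$.

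The only parameter value mapped to the line at infinity is $t=\infty$. In terms of $\tau=1/t$ and the local coordinates $\xi=x/y$, $\eta=1/y$, we have
$$\xi=\frac{\tau^l}{1+\tau^n},\qquad
\eta-\xi^l=\tau^{\,l^2}\,\frac{(1+\tau^n)^{l-1}-1}{(1+\tau^n)^l}\ .$$
The orders are $l$ and $2l^2-l+1$, and Lemma \ref{l1} applies again.

On $\C^*$, the map is an immersion. Two distinct points of $\C^*$ with the same image are of the form $t,\zeta t$, where $\zeta^{l(l-1)}=1$ and $\zeta\ne1$. Put $\alpha=\zeta^{l-1}$ and $\beta=\zeta^{l^2}=\zeta^l$. The assignment $\zeta\mapsto(\alpha,\beta)$ is an isomorphism $\mu_{l(l-1)}\to\mu_l\times\mu_{l-1}$ of groups of roots of unity, and
$$y(t)-y(\zeta t)=t^{l-1}\big((1-\alpha)+(1-\beta)t^n\big)\ .$$
For $\zeta\ne1$, this polynomial has non-zero roots exactly when $\alpha\ne1$ and $\beta\ne1$. They are the $n$ simple roots of
\begin{equation}\label{e2}
t^n=-\frac{1-\alpha}{1-\beta}\ .
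\end{equation}
By Lemma \ref{l3}, the corresponding branches are transversal.

Suppose that the same $t$ satisfies (\ref{e2}) for two pairs $(\alpha,\beta)$ and $(\alpha',\beta')$. Then
$$\frac{1-\alpha}{1-\alpha'}=\frac{1-\beta}{1-\beta'}\in\Q(\mu_l)\cap\Q(\mu_{l-1})=\Q\ .$$
Thus the points $1,\alpha,\alpha'$ of the unit circle are collinear. Hence $\alpha=\alpha'$, and then $\beta=\beta'$. So all the remaining singular points are ordinary nodes. Each node comes from two pairs $(t,\zeta)$, and there are $(l-1)(l-2)n$ such pairs. \proofend

The excess in Theorem \ref{t1}(1) has a simple source. The gap between the two monomials of $y$ in (\ref{e1}) delays the characteristic exponent both at $t=0$ and at $t=\infty$.

\subsection{Curves with a cyclic symmetry}

Let $p\ge2$ and $n\ge1$ be coprime, and put $d=2p+n$. Choose $c\in\C$ with
\begin{equation}\label{e3}
3c^2=4p^2-n^2\ .
\end{equation}
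For $j=-1,0,1$, put $c_j=c+2jp$ and
\begin{equation}\label{e4}
X_j(t)=t^{(j+1)p}\big((n+c_j)+(n-c_j)t^n\big)\ .
\end{equation}

\begin{proposition}\label{p2}
The map $f=(X_{-1}:X_0:X_1)$ parametrizes birationally a curve $C_{p,n}$ of degree $d$. Its singular branches are
\begin{itemize}
\item two branches of characteristic $(p;d)$, at $t=0$ and $t=\infty$,
\item $n$ branches of characteristic $(2;5)$, at the roots of $t^n=1$.
\end{itemize}
\end{proposition}

{\bf Proof.} {\bf(1)} Since $p\ge2$ is coprime to $n$, we have $n\ne p$ and $n\ne2p$. We claim that
\begin{equation}\label{e5}
c\ne0,\qquad c_j\ne\pm n\quad\text{for}\ j=-1,0,1\ .
\end{equation}
Otherwise $c^2$ would be one of $0$, $n^2$, $(2p-n)^2$, $(2p+n)^2$. By (\ref{e3}), each of the first three values forces $n\in\{p,2p\}$, and the last one forces $p+n=0$.

Put
$$a_j=\frac{n-c_j}{n+c_j}=\frac{2n}{n+c_j}-1\ .$$
These three numbers are distinct and non-zero, and $X_j$ is a non-zero multiple of $t^{(j+1)p}(1+a_jt^n)$. So the roots of each $X_j$ in $\C^*$ are simple, and no two of the $X_j$ share such a root. Moreover, $X_{-1}(0)\ne0$ and $\deg X_1=d$. Hence $f^*{\mathcal O}(1)$ has degree $d$, and $t=0$ is the only preimage of $(1:0:0)$.

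\smallskip

{\bf(2)} Near $t=0$, use the coordinates $x=X_0/X_{-1}$ and $y=X_1/X_{-1}$. Then $x$ has order $p$ and, for some $\kappa\ne0$,
$$\frac{y}{x^2}=\kappa\big(1+(a_1-2a_0+a_{-1})t^n+O(t^{2n})\big),\qquad
a_1-2a_0+a_{-1}=\frac{16np^2}{\prod_j(n+c_j)}\ne0\ .$$
So $y-\kappa x^2$ has order $2p+n=d$, which is coprime to $p$. By Lemmas \ref{l1} and \ref{l2}, the branch has characteristic $(p;d)$, and $f$ is birational onto its image.

The polynomial $t^dX_j(1/t)$ is obtained from $X_{-j}(t)$ by replacing $c$ with $-c$. This replacement preserves (\ref{e3}). Hence the branch at $t=\infty$ also has characteristic $(p;d)$.

\smallskip

{\bf(3)} Suppose that the differential of $f$ vanishes at $t\in\C^*$. By step (1), no $X_j$ vanishes at $t$. Put $s=t^n$. The three numbers
$$\frac{tX_j'(t)}{X_j(t)}=p+\frac{c_j-c}{2}+\frac{n(n-c_j)s}{n(1+s)+c_j(1-s)}$$
must be equal. So, for some constant $\gamma$, the three distinct numbers $c_j$ are roots of
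$$\Big(\frac z2-\gamma\Big)\big(n(1+s)+z(1-s)\big)+n(n-z)s\ .$$
This polynomial in $z$ has degree at most two, so it vanishes identically. Its coefficient at $z^2$ is $(1-s)/2$, whence $t^n=1$.

\smallskip

{\bf(4)} For $\zeta^n=1$, we have $X_j(\zeta t)=\zeta^{(j+1)p}X_j(t)$. So it remains to study the branch at $t=1$. Put
$$t=e^{2\theta/n},\qquad u=\tanh\theta,\qquad m_j=c_j/n\ .$$
Then $u$ is a local parameter at $t=1$. Up to a non-vanishing factor independent of $j$, the function $X_j$ equals $e^{m_j\theta}(1-m_ju)$. The logarithm of this expression is
$$L_j=-\frac{m_j^2}{2}u^2+\frac{m_j-m_j^3}{3}u^3-\frac{m_j^4}{4}u^4+\frac{m_j-m_j^5}{5}u^5+O(u^6)\ .$$
Logarithms of homogeneous coordinates identify a neighborhood of $(1:1:1)$ with a neighborhood of zero in $V=\C^3/\C(1,1,1)$. Let $v_k\in V$ be the class of $(m_{-1}^k,m_0^k,m_1^k)$. Then $v_0=0$. Since the $m_j$ are distinct, $v_1,v_2$ is a basis of $V$.

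Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $m_j$. By (\ref{e3}) and (\ref{e5}),
$$e_1=\frac{3c}{n}\ne0,\qquad e_2=\frac{3c^2-4p^2}{n^2}=-1,\qquad
w:=e_1+e_3=-\prod_j(1-m_j)\ne0\ .$$
The recurrence $v_{k+3}=e_1v_{k+2}+v_{k+1}+e_3v_k$ gives $v_3=v_1+e_1v_2$ and
$$v_4\equiv wv_1,\qquad v_5\equiv(1+e_1w)v_1\pmod{\C v_2}\ .$$
Write the class of $(L_{-1},L_0,L_1)$ as $\xi v_2+\eta v_1$. Then
$$\xi=-\frac{u^2}{2}-\frac{e_1u^3}{3}+O(u^4),\qquad
\eta=-\frac{wu^4}{4}-\frac{e_1wu^5}{5}+O(u^6)\ ,$$
and consequently
$$\eta+w\xi^2=\frac{2}{15}\,e_1w\,u^5+O(u^6)\ .$$
By Lemma \ref{l1}, the branch has characteristic $(2;5)$. \proofend

\subsection{Curves with many ordinary multiple points}\label{sec2.4}

\begin{proposition}\label{p3}
Let $k\ge1$. The map
\begin{equation}\label{e6}
x=t^k+t^{k+1}+t^{-2k-1},\qquad y=t^{-k}+t^{-k-1}+t^{2k+1}
\end{equation}
parametrizes birationally a curve of degree $4k+2$ with at least $k^2+k$ ordinary triple points in $\C^2$.
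\end{proposition}

{\bf Proof.} Let $H=\{z\in(\C^*)^3:z_1z_2z_3=1\}$. The map (\ref{e6}) is $\pi\circ\gamma$, where
$$\gamma(t)=(t^k,t^{k+1},t^{-2k-1})\in H,\qquad
\pi(z)=(z_1+z_2+z_3,\ z_1z_2+z_2z_3+z_3z_1)\ .$$
The map $\gamma$ is an injective immersion, because $z_2/z_1=t$. The fibers of $\pi:H\to\C^2$ are the orbits of the symmetric group $S_3$, and $\pi$ is a local isomorphism at points with distinct coordinates.

Put $r=3k^2+3k+1$ and $\sigma(z_1,z_2,z_3)=(z_2,z_3,z_1)$. The congruences
$$-(3k+2)k\equiv k+1,\qquad-(3k+2)(k+1)\equiv-2k-1\pmod r$$
show that $\sigma\gamma(t)=\gamma(t^{-3k-2})$ for $t\in\mu_r$. So the group $G=\gamma(\mu_r)$ is $\sigma$-invariant.

Let $z=\gamma(t)$, where $t\in\mu_r$ and $t\ne1$. Then $z_1\ne z_2$. The same holds for $\sigma z$ and $\sigma^2z$, so the coordinates of $z$ are distinct. Suppose that a transposition takes $z$ into $\gamma(\C^*)$. The resulting point lies in $G$, since its coordinates lie in $\mu_r$. Applying a power of $\sigma$, we get $(z_2,z_1,z_3)\in G$. This point must be $\gamma(t^{-1})$, which gives $t^{2k+1}=1$. As $4r-3(2k+1)^2=1$, we get $t=1$, a contradiction.

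Thus exactly three parameter values are mapped to $\pi(z)$. The three branches are the images under $\pi$ of the germs at $z$ of the curves $\sigma^i\gamma(\C^*)$, $i=0,1,2$. In logarithmic coordinates, their tangent vectors are the cyclic shifts of $(k,k+1,-2k-1)$. These are pairwise non-proportional, because $k(-2k-1)-(k+1)^2=-r\ne0$. So the $\sigma$-orbits in $G\setminus\{1\}$ give $(r-1)/3=k^2+k$ distinct ordinary triple points.

By Lemma \ref{l2}, the map is birational onto its image. A general linear combination of $x$ and $y$ has poles of order $2k+1$ at $0$ and at $\infty$. Hence the degree is $4k+2$. \proofend

\begin{proposition}\label{p4}
Let $p_1=3<p_2<\dots<p_s$ be the first $s\ge2$ odd primes, and let $n=p_1\cdots p_s$. For general $\lambda_1,\dots,\lambda_s\in\C^*$, the map
\begin{equation}\label{e7}
x=t^n,\qquad y=\sum_{b=1}^s\lambda_b\,t^{n/p_b}(t^n-b)
\end{equation}
parametrizes birationally a curve of degree $4n/3$. For each $a=1,\dots,s$, this curve has $n/p_a$ ordinary $p_a$-fold points on the line $x=a$.
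\end{proposition}

{\bf Proof.} For $\zeta\in\mu_n$, we have
\begin{equation}\label{e8}
y(t)-y(\zeta t)=\sum_{b=1}^s\lambda_b\,(1-\zeta^{n/p_b})\,t^{n/p_b}(t^n-b)\ .
\end{equation}
Here $\zeta^{n/p_b}=1$ if and only if $p_b$ does not divide the order of $\zeta$. Fix $a$ and a root $t_0$ of $t^n=a$.

If $\zeta\notin\mu_{p_a}$, then the value of (\ref{e8}) at $t_0$ is a non-zero linear form in $\lambda_1,\dots,\lambda_s$. We choose the $\lambda_b$ so that none of these finitely many forms vanishes. If $\zeta\in\mu_{p_a}\setminus\{1\}$, then only the term $b=a$ remains in (\ref{e8}), and it has a simple zero at $t_0$.

So two roots of $t^n=a$ have the same image exactly when they lie in the same $\mu_{p_a}$-orbit. By Lemma \ref{l3}, each of the $n/p_a$ orbits gives an ordinary $p_a$-fold point. By Lemma \ref{l2}, the map is birational onto its image, whose degree is $\deg y=n+n/3$. \proofend

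\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{sec3}

(1) Let $C$ be the curve of Proposition \ref{p1}. By (\ref{eM}), its two cusps have rough $M$-numbers $2l^2-3l-3$ and $2l^2-2l-1$. Their sum is $4l^2-5l-4$. This proves Theorem \ref{t1}(1).

\smallskip

(2) By Proposition \ref{p2} and (\ref{eM}),
\begin{equation}\label{e9}
\M(C_{p,n})=2\big(p+d-\lceil d/p\rceil-2\big)+2n=4d-2p-2\lceil d/p\rceil-4\ .
\end{equation}
For a given $d$, we may take any $p$ coprime to $d$ with $2\le p<d/2$, and put $n=d-2p$.

Let $d>64$. By Bertrand's postulate, each of the intervals $(\sqrt d,2\sqrt d\,]$ and $(2\sqrt d,4\sqrt d\,]$ contains a prime. The product of these two primes exceeds $d$, so one of them, say $p$, does not divide $d$. We have $p\le4\sqrt d<d/2$ and $p+d/p\le\frac{17}{4}\sqrt d$. Hence (\ref{e9}) gives
$$\M(C_{p,n})\ge4d-\tfrac{17}{2}\sqrt d-6\ge4d-10\sqrt d\ .$$
This proves Theorem \ref{t1}(2).

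\smallskip

(3) Formula (\ref{e9}) can be rewritten as
\begin{equation}\label{e10}
\M(C_{p,n})-(3d-9)=n+1-2\lceil n/p\rceil\ .
\end{equation}
If $p\ge3$ and $n\ge2$, the right-hand side is at least $n+1-2(n+2)/3=(n-1)/3>0$. So we need an integer $p$ coprime to $d$ with $3\le p\le(d-2)/2$. We take
\begin{itemize}
\item $p=d/2-1$ if $d\equiv0\pmod4$ and $d\ge8$,
\item $p=d/2-2$ if $d\equiv2\pmod4$ and $d\ge10$,
\item $p=4$ if $d$ is odd and $d\ge11$.
\end{itemize}
This proves Theorem \ref{t1}(3).

For each curve used in steps (1)--(3), the group of projective automorphisms acts faithfully on the normalization $\PP^1$. It preserves the preimage of the singular locus, which is a finite set of at least three points. Hence the group is finite.

\smallskip

(4) In (\ref{e6}), the exponents of $x$ range from $-2k-1$ to $k+1$, and those of $y$ from $-k-1$ to $2k+1$. So $N(C)=6k+6=3d/2+3$. By Proposition \ref{p3}, $T(C)\ge k^2+k=(d^2-4)/16$. This proves Theorem \ref{t2}(1).

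For the curve of Proposition \ref{p4}, we have $d=4n/3$, $N(C)=n+d+2\le2d+2$, and
$$T(C)\ge\sum_{a=1}^s\frac{n}{p_a}(p_a-2)\ge\frac{ns}{3}=\frac{ds}{4}\ .$$
For large $s$, Chebyshev's estimate for primes gives $p_s\le s^3$, and hence $\log d\le4s\log s$. Also $s\le\log d$, because $d\ge3^s$. Therefore $s\ge\log d/(4\log\log d)$, which proves Theorem \ref{t2}(2). \proofend

\section{Examples}\label{sec4}

By (\ref{e10}), the curves $C_{2,n}$ and $C_{p,1}$ give equality in (\ref{eO}). The curve $C_{2,1}$ is a quintic with three cusps $A_4$. It is the only cuspidal member of the family. Indeed, after subtracting the $\delta$-invariants of the singular branches of $C_{p,n}$ from the arithmetic genus, we are left with
$$\frac{(d-1)(d-2)}{2}-(p-1)(d-1)-2n=\frac{n(d-5)}{2}\ .$$

Our smallest counterexample to (\ref{eO}) is the octic $C_{3,2}$. It is parametrized by
$$\Big((c-4)+(8-c)t^2\ :\ (2+c)t^3+(2-c)t^5\ :\ (c+8)t^6-(c+4)t^8\Big),\qquad c^2=\frac{32}{3}\ .$$
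It has two branches of characteristic $(3;8)$ and two of characteristic $(2;5)$. So $\M=6+6+2+2=16$, whereas $3d-9=15$. The curve $C_{5,9}$ has degree $19$ and $\M=54>3d-4$.

For $l=4$, the curve (\ref{e1}) is $x=t^{12}$, $y=t^3+t^{16}$. It has cusps $(3;25)$ and $(4;29)$ and $39$ nodes, in agreement with the genus formula $24+42+39=105$. Here $\M=17+23=40$ and $3d-9=39$. For $l=6$, we get $x=t^{30}$, $y=t^5+t^{36}$. Its two cusps impose $51+59=110$ conditions, while the variety of all rational curves of degree $36$ has dimension $107$.

For $k=7$, the curve (\ref{e6}) has degree $30$ and at least $56$ ordinary triple points. Since $N(C)=48$, it violates (\ref{eBZ}).

\end{document}
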